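\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\disc}{disc}

\title[Euclidean minima and class numbers]{Inhomogeneous minima of norm forms:\\ class numbers, regulators and Davenport's theorem in every unit rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a number field of degree $n$, with discriminant $D_K$, class number $h$ and Euclidean minimum $M(K)$. We prove that $h\ll M(K)^{1+\varepsilon}(\log|D_K|)^{C}$, where $C$ depends only on $n$. The exponent $1$ is best possible. We also extend Davenport's lower bound for inhomogeneous minima from unit rank one to all norm forms: a norm form of discriminant $D$ and regulator $R$ has inhomogeneous minimum $\gg|D|^{1/2}R^{-C}$, and the exponent of $R$ improves to $1+\varepsilon$ at the cost of a logarithmic factor. A probabilistic construction shows that without such a factor the exponent must be at least $1-O(1/n)$. The lower bounds come from torsion points with very short orbits under the unit group. They use the recently announced zero-free half-plane for Hecke $L$-functions.
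\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $K$ be a number field of degree $n\ge2$ and unit rank $r$, and let $N$ be the norm on $K_\R=K\otimes\R$. A full module $\Lambda=\Z\omega_1+\dots+\Z\omega_n\subset K$ defines the norm form $N(x_1\omega_1+\dots+x_n\omega_n)$, of discriminant $D=\det(\operatorname{Tr}\omega_i\omega_j)$. Its \emph{inhomogeneous minimum} is
\[
M(\Lambda)=\sup_{\xi\in K_\R}m(\xi),\qquad m(\xi)=\inf_{\lambda\in\Lambda}|N(\xi+\lambda)|.
\]
For $\Lambda=\cO_K$ this is the \emph{Euclidean minimum} $M(K)$. If $M(K)<1$, then Euclid's algorithm works in $K$, so the class number $h$ is $1$.

Much is known about upper bounds for inhomogeneous minima. For indefinite quadratic forms, the sharp constants for positive values are all determined, the last by Kahlon~\cite{Kahlon}. For totally real norm forms, Chebotarev's theorem gives $M(\Lambda)\le2^{-n/2}D^{1/2}$, and Minkowski's conjecture concerns the constant in this inequality~\cite{GL}. For other signatures see~\cite{BF,BBJ}.

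In the other direction, Davenport~\cite{Dav} proved around 1950 that $M(\Lambda)\gg|D|^{1/2}$ when $r=1$; see also Cassels~\cite{Cas1}. For $r\ge2$, Cerri~\cite{Cerri} and Shapira and Wang~\cite{SW} described the set of values of $m$ in a given field. There are also lower bounds for special families of fields, surveyed in~\cite{Lem}. We know of no earlier lower bound for general fields of higher rank beyond the trivial $M(K)\ge m(\frac12)\ge2^{-n}$.

Our first theorem gives such a bound. It is a quantitative form of the statement that Euclidean rings are principal. Put
\[
\psi(x)=\exp\bigl(\log\log(x+100)\cdot\log\log\log(x+100)\bigr).
\]
This function grows more slowly than any power of $x$. Throughout, $C$ denotes positive constants depending only on $n$.

\begin{theorem}\label{thm:class}
Every number field of degree $n$ satisfies
\[
M(K)\gg_n\frac{h}{\bigl(\psi(h)\log|D_K|\bigr)^{C}}.
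\]
In particular, $h\ll_{n,\varepsilon}M(K)^{1+\varepsilon}(\log|D_K|)^{C}$ for $0<\varepsilon\le1$.
\end{theorem}

The exponent of $h$ cannot be raised. Indeed, in each degree there are infinitely many totally real fields with $h>D_K^{1/2-\varepsilon}$~\cite{ABC}, and they satisfy Chebotarev's bound.

For a general module, let $\cO=\{x\in K:x\Lambda\subset\Lambda\}$. Let $\Delta$ be the discriminant of this order and $R$ its regulator, with $R=1$ if $r=0$.

\begin{theorem}\label{thm:dav}
Every full module in a number field of degree $n$ satisfies
\begin{equation}\label{eq:dav}
M(\Lambda)\gg_n\frac{|D|^{1/2}}{R\,\bigl(\psi(R)\log|\Delta|\bigr)^{C}}
\qquad\text{and}\qquad
M(\Lambda)\gg_n\frac{|D|^{1/2}}{R^{C}}.
\end{equation}
\end{theorem}

So $M(K)=D_K^{1/2+o(1)}$ along every sequence of totally real fields of degree $n$ with $R=D_K^{o(1)}$. The exponent in Minkowski's bound is exact for all of them.

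The same argument applies to the successive minima. If $r\ge2$ and $K$ is not a CM field, the nonzero values of $m$ for $\Lambda=\cO_K$ form a sequence $M_1>M_2>\cdots$ tending to $0$~\cite{Cerri}. This sequence decreases very slowly.

\begin{theorem}\label{thm:succ}
Let $\Lambda=\cO_K$. For all sufficiently large $k$, depending on $K$, the function $m$ takes at least $k$ distinct values larger than $(\log k)^{-C\log\log\log k}$ at points of $K$.
\end{theorem}

The regulator does not appear in Davenport's inequality. In large degree a power of it is unavoidable.

\begin{theorem}\label{thm:sharp}
Let $C_0=20000$ and $n\ge2C_0$. There is a sequence of full modules in totally real fields of degree $n$ along which $M(\Lambda)R^{a}D^{-1/2}\to0$ for every $a<1-C_0/n$.
\end{theorem}

\subsection*{The difficulty}
In rank one a point $\xi$ with large $m(\xi)$ can be built digit by digit, because the conditions to be met are arranged along a line. In higher rank this freedom disappears. For non-CM fields, Berend's rigidity theorem forces $m(\xi)=0$ for every $\xi\notin K$~\cite{Cerri}. We must therefore use points of some finite order $q$ modulo $\Lambda$. A single element of small norm spoils a whole orbit of such points under the unit group, and an orbit may contain almost all $q^n$ of them. We have no control over the units modulo $q$, so the orbits must be made short by the choice of $q$ alone.

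\subsection*{The new ingredients}
We construct moduli $q$ for which the unit group has very small exponent, uniformly in the field (Proposition~\ref{prop:moduli}). The pigeonhole argument is that of Prachar~\cite{Pra}, in the form developed in~\cite{APR,AGP}. Bourgain, Lindenstrauss, Michel and Venkatesh~\cite{BLMV} observed that such moduli limit the rate in Furstenberg's density theorem. What is new is their use against two counts of small norms. One is geometric and holds however distorted the lattice is (Lemmas~\ref{lem:boxes} and~\ref{lem:torsion}). The other counts principal ideals (Lemma~\ref{lem:principal}).

For Theorem~\ref{thm:sharp} we shear a random lattice many times at different scales. Each shear gives every translate a new chance to contain a point with small product of coordinates. The result is a quantitative statement of the kind studied by Shapira~\cite{Sha} and by Gorodnik and Vishe~\cite{GV}. Table~\ref{tab:status} summarises the bounds.

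\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
Quantity & Rank one~\cite{Dav} & Every rank (this paper)\\
\midrule
$M(K)$ & $\gg|D_K|^{1/2}$ & $\gg h^{1-\varepsilon}(\log|D_K|)^{-C}$\\
$M(\Lambda)|D|^{-1/2}$ & $\gg1$ & $\gg R^{-C}$ and $\gg R^{-1-\varepsilon}(\log|\Delta|)^{-C}$\\
Least admissible power of $R$ & $0$ & finite, and at least $1-O(1/n)$\\
\bottomrule
\end{tabular}
\caption{Lower bounds for inhomogeneous minima of norm forms.}\label{tab:status}
\end{table}

\subsection*{The role of the zero-free half-plane}
Theorems~\ref{thm:class}--\ref{thm:succ} need split primes whose size is a power of the logarithm of the discriminant. These are supplied by Theorem~\ref{thm:zero}, which we quote from a recent preprint and do not reprove. It is a weak consequence of the generalised Riemann hypothesis. All other inputs are classical, and Theorem~\ref{thm:sharp} does not use it.

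\subsection*{Organisation}
Section~\ref{sec:tools} contains the counting lemmas and Section~\ref{sec:moduli} constructs the moduli. The lower bounds are proved in Section~\ref{sec:lower}. Sections~\ref{sec:cover} and~\ref{sec:sharp} prove Theorem~\ref{thm:sharp}. Section~\ref{sec:concl} describes what is left open.

\section{Notation and tools}\label{sec:tools}

Implied constants depend only on $n$ unless we indicate otherwise. Volume in $K_\R$ is normalised so that $\Lambda$ has covolume $|D|^{1/2}$. For $\xi\in K$ the infimum $m(\xi)$ is attained, since the norms on $\xi+\Lambda$ have bounded denominators. The function $\psi$ is increasing, and for $x,y\ge1$ and fixed $A>0$,
\begin{equation}\label{eq:psi}
\log x\ll\psi(x)\ll_\varepsilon x^\varepsilon,\qquad
\psi\bigl((xy)^A\bigr)\ll_A y\,\psi(x)^2,\qquad
\psi\bigl(e^{(A\log x)^2}\bigr)\ll_A\psi(x)^3.
\end{equation}
For the middle inequality, treat $y\ge x$ and $y<x$ separately.

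\subsection{Prime ideals and principal ideals}
\begin{theorem}[Zero-free half-plane~\cite{Liu}]\label{thm:zero}
There is an absolute constant $\theta<1$ such that no Hecke $L$-function of a finite-order character of a number field vanishes in $\operatorname{Re}s>\theta$.
\end{theorem}

The cases of $\Q$ and $\Q(\sqrt{-3})$ are due to OpenAI~\cite{OAI}; for arbitrary fields see~\cite{Liu} and the work cited there. We take $\theta\ge\frac12$. Let $F$ have degree at most $n!$, and let $\chi$ be a narrow ray class character of $F$ modulo $\mathfrak f$. The explicit formula, used as in~\cite[Theorem~5.15]{IK} with $\theta$ in place of $\frac12$, gives
\begin{equation}\label{eq:pnt}
\sum_{N\fp\le x}\chi(\fp)\log N\fp=\delta_\chi x+O\bigl(x^\theta\log^2(x|D_F|N\mathfrak f)\bigr)\qquad(x\ge2).
\end{equation}
Here $\delta_\chi=1$ if $\chi$ is principal and $\delta_\chi=0$ otherwise.

\begin{lemma}[Principal ideals]\label{lem:principal}
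Put $\cL=\log3|D_K|$. There are $A,c>0$, depending only on $n$, such that if $\log Y\ge(A\log\cL)^2$, then the number of nonzero principal ideals of $\cO_K$ of norm at most $Y$ is at most
\[
\frac{Y(\log eY)^{n-1}}{h}+O\bigl(Ye^{-c\sqrt{\log Y}}\bigr).
\]
\end{lemma}
\begin{proof}
At most $d_n(j)$ ideals have norm $j$, where $d_n$ is the $n$-fold divisor function. So at most $Y(\log eY)^{n-1}$ ideals have norm at most $Y$. By orthogonality, it suffices to bound the sum of a nontrivial class group character $\chi$ over these ideals by the stated error term.

Put $z=e^{\sqrt{\log Y}}\ge\cL^A$ and $\sigma=1-1/\log z$. By Rankin's trick, the ideals with no prime factor of norm greater than $z$ number at most
\[
Y^\sigma\prod_{p\le z}(1-p^{-\sigma})^{-n}\ll Yz^{-1}(\log z)^{C}.
\]
Order the prime ideals by norm, breaking ties arbitrarily. Write each remaining ideal as $\fb\fp$, where $\fp$ is its last prime factor. Fix $\fb$ and put $x=Y/N\fb>z$. With at most $n$ exceptions, $\fp$ runs over all prime ideals with norm in a subinterval of $(z,x]$. By~\eqref{eq:pnt} and partial summation, the sum of $\chi(\fp)$ is
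\[
\ll x^\theta(\cL+\log x)^2\ll xz^{-(1-\theta)/2}
\]
when $A$ is large. Finally, $\sum_{N\fb\le Y}1/N\fb\ll(\log z)^{2n}$.
\end{proof}

\subsection{Points of small norm}
The logarithmic embedding maps $\cO^\times$ onto a lattice of covolume $\asymp R$ in an $r$-dimensional space $\mathcal H$. Its nonzero vectors have length $\gg1$, because only finitely many algebraic integers of degree at most $n$ have all conjugates bounded by $2$. In particular $R\gg1$. By Minkowski's second theorem there are fundamental units $u_1,\dots,u_r$ of $\cO$ with
\begin{equation}\label{eq:units}
\bigl|\log|\sigma(u_i)|\bigr|\ll R\qquad\text{for all embeddings }\sigma.
\end{equation}
Let $U$ be the group they generate.

\begin{lemma}\label{lem:boxes}
For $\mu>0$ there are $O(R)$ symmetric convex bodies in $K_\R$, each of volume $O(\mu)$, whose union meets $Ux$ for every $x\in K$ with $|N(x)|\le\mu$.
\end{lemma}
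\begin{proof}
A maximal $1$-separated subset of the torus $\mathcal H/\log U$ has $O(R)$ points. Lift each to a point $(y_\sigma)\in\mathcal H$, and take the body defined by $|\sigma(x)|\le\mu^{1/n}e^{y_\sigma+1}$ for all $\sigma$. For $x\ne0$, the vector $(\log|\sigma(x)|-\frac1n\log|N(x)|)_\sigma$ lies in $\mathcal H$. Multiplying $x$ by an element of $U$ brings this vector within distance $1$ of one of the lifts.
\end{proof}

\begin{lemma}\label{lem:torsion}
Let $B\subset K_\R$ be a symmetric convex body and $q$ a positive integer. The image of $B\cap q^{-1}\Lambda$ in $q^{-1}\Lambda/\Lambda$ has
$\ll q^n\bigl(\vol(B)|D|^{-1/2}+q^{-1}\bigr)$ elements.
\end{lemma}
\begin{proof}
If $B\cap q^{-1}\Lambda$ spans $K_\R$, then it has $\ll q^n\vol(B)|D|^{-1/2}$ points, by Blichfeldt's inequality (see~\cite{GL}). Otherwise it lies in a subgroup of $q^{-1}\Lambda$ of rank $n-1$, whose image has at most $q^{n-1}$ elements.
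\end{proof}

\section{Moduli with short unit orbits}\label{sec:moduli}

\begin{proposition}\label{prop:moduli}
Let $\cO'$ be an order in a number field of degree at most $n$. Let $\cL=\log3|\disc\cO'|$ and $X\ge3$. There are positive integers $\nu$ and $q$ with
\[
\nu\ll\bigl(\cL\psi(X)\bigr)^{C},\qquad X\le q\le(\nu+1)X,
\]
such that $u^\nu\equiv1\pmod{q\cO'}$ for every unit $u$ of $\cO'$.
\end{proposition}
\begin{proof}
Let $F$ be the Galois closure of the field. Then $[F:\Q]\le n!$ and $\log|D_F|\ll\cL$. Call a rational prime \emph{good} if it splits completely in $F$ and does not divide $\disc\cO'$. For a good prime $p$, the ring $\cO'/p\cO'$ is a product of copies of $\mathbb F_p$. Hence $u^{p-1}\equiv1\pmod{p\cO'}$ for every unit $u$.

Apply~\eqref{eq:pnt} to the Dirichlet characters modulo $d$ composed with the norm of $F$, and sum over them. All main terms are nonnegative, so
\[
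\sum_{\substack{N\fp\le x\\ N\fp\equiv1\ (d)}}\log N\fp\ge\frac xd-O\bigl(x^\theta(\cL+\log dx)^2\bigr).
\]
Prime ideals of degree at least two contribute $O(x^{1/2})$, and those dividing $\disc\cO'$ contribute $O(\cL)$. All others lie above good primes, at most $n!$ above each.

Let $j$ be least with $2^j\ge2\cdot n!\log X$, and let $L$ be the product of the first $j$ primes. Then $\log L\ll j\log2j$, so $L\ll\psi(X)^C$. Put $T=\lceil(A\cL L)^{4/(1-\theta)}\rceil$ with a large constant $A$. For $d\mid L$ take $x=dT+1$. The error terms are $\ll LT^\theta(\cL+\log LT)^2$, and so total at most $T/2$. Therefore
\[
\sum_{\substack{1\le k\le T\\ dk+1\ \text{good}}}\log(dk+1)\ge\frac{T}{2\cdot n!}\qquad(d\mid L).
\]
Sum over the $2^j$ divisors $d$ and interchange the sums. For some $k\le T$ we obtain
\[
\sum_{\substack{d\mid L\\ dk+1\ \text{good}}}\log(dk+1)\ge\frac{2^j}{2\cdot n!}\ge\log X.
\]
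Put $\nu=kL$. The primes $p$ in this sum are distinct and satisfy $p-1\mid\nu$. Multiply them together one at a time, and let $q$ be the first product that is at least $X$.
\end{proof}

\section{The lower bounds}\label{sec:lower}

\subsection{General norm forms}
Let $\cO'\subset\cO$ be an order, in $K$ or a subfield, that contains $u_1,\dots,u_r$. Take $\nu$ and $q$ from Proposition~\ref{prop:moduli}. Each $u_i^\nu$ acts trivially on $q^{-1}\Lambda/\Lambda$, so every $U$-orbit in this group has at most $\nu^r$ elements.

If $m(\xi)\le\mu$, then the orbit of $\xi$ meets the image of one of the bodies in Lemma~\ref{lem:boxes}. By Lemma~\ref{lem:torsion}, the number of such classes $\xi\in q^{-1}\Lambda/\Lambda$ is at most
\[
C_1\nu^rR\,\bigl(\mu|D|^{-1/2}+q^{-1}\bigr)q^n,
\]
where $C_1$ depends only on $n$. Hence, provided that $q\ge4C_1\nu^rR$,
\begin{equation}\label{eq:half}
m(\xi)>\frac{|D|^{1/2}}{4C_1\nu^rR}\qquad\text{for at least half of the classes }\xi\in q^{-1}\Lambda/\Lambda.
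\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:dav}]
By~\eqref{eq:psi}, $\nu^r\ll\cL^{C}X^{1/2}$. So the condition on $q$ holds for $X=A(\cL^{C}R)^2$ with $A$ large. For this $X$ we have $\psi(X)\ll\cL\psi(R)^2$, and~\eqref{eq:half} gives
\[
M(\Lambda)\gg|D|^{1/2}R^{-1}\bigl(\cL\psi(R)\bigr)^{-C}.
\]
The choice $\cO'=\cO$ gives the first inequality in~\eqref{eq:dav}.

For the second, take $\cO'=\Z[u_1,\dots,u_r]$. Its field of fractions has a $\Q$-basis of monomials in the $u_i$ with exponents less than $n$. By~\eqref{eq:units}, the discriminant of this basis is at most $e^{CR}$ in absolute value. It is a multiple of $\disc\cO'$, so $\cL\ll R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:succ}]
Take $\cO'=\cO_K$ and $X=k$. For large $k$ the condition on $q$ holds, and~\eqref{eq:half} gives at least $q^n/2$ classes with $m(\xi)\gg_K\psi(k)^{-C}$. Each of these values has the form $j/q^n$ with an integer $1\le j\le M(K)q^n$. A class with this value contains a point $\beta/q$, where $\beta$ generates an ideal of norm $j$. So at most $O(\nu^rd_n(j))\ll_Kq^{1/2}$ classes share one value. There are thus $\gg_Kq^{n-1/2}\ge k^{3/2}$ distinct values.
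\end{proof}

\subsection{The class number}
For $\cO_K$, Lemma~\ref{lem:principal} lets us choose $X$ in terms of $h$ rather than $R$.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Put $\cL=\log3|D_K|$ and $H=h\cL>2$. Apply Proposition~\ref{prop:moduli} to $\cO_K$ with
\[
X=\exp\bigl((B\log H)^2\bigr),
\]
where $B$ is a large constant depending on $n$. The image of $\cO_K^\times$ modulo $q$ has order $G\ll\nu^r$. Put
\[
\mu=\frac{h}{4G(\log ehq^n)^{n-1}}.
\]
We claim that $M(K)\ge\mu$. If $\mu\le2^{-n}$, this is the trivial bound. Otherwise put $Y=\mu q^n$. Then $X\le q\le(q/2)^n\le Y\le hq^n$, so $\sqrt{\log Y}\ge B\log H$ and Lemma~\ref{lem:principal} applies.

A nonzero class $\xi\in q^{-1}\cO_K/\cO_K$ with $m(\xi)\le\mu$ contains a point $\beta/q$ with $0<|N(\beta)|\le Y$. Each principal ideal $(\beta)$ accounts for at most $G$ classes. So the number of classes with $m(\xi)\le\mu$ is at most
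\[
1+\frac{GY(\log eY)^{n-1}}{h}+O\bigl(GYH^{-cB}\bigr)\le1+\frac{q^n}{4}+O\bigl(q^nH^{1-cB}\bigr).
\]
The implied constant does not depend on $B$. For large $B$ this is less than $q^n$, which proves the claim.

It remains to estimate $\mu$. By~\eqref{eq:psi},
\[
\nu\ll\bigl(\cL\psi(H)^3\bigr)^C,\qquad \log ehq^n\ll(\log H)^2\ll\psi(H)^2,\qquad \psi(H)\ll\cL\psi(h)^2.
\]
Hence $\mu\gg h(\cL\psi(h))^{-C}$. The second assertion follows from $\psi(h)\ll_\varepsilon h^\varepsilon$.
\end{proof}

\section{Lattices with small inhomogeneous minimum}\label{sec:cover}

In this section $n\ge2C_0$ is fixed, $d=n-1$, and points of $\R^n$ are written $(x_0,\dots,x_d)$. The parameter $L$ is a large real number.

\begin{proposition}\label{prop:cover}
There is a compact set $\Omega\subset\mathrm{SL}_n(\R)$ with the following property. For every large $L$ there is $g\in\Omega$ such that each translate of $g\Z^n$ contains a point $x$ with
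\[
|x_0x_1\cdots x_d|\ll L^{C_0-n},\qquad\max_i|x_i|\le e^{nL}.
\]
\end{proposition}

\subsection{Mean values}
Let $\Gamma$ be a unimodular lattice in $\R^n$, distributed according to Haar measure. By Siegel's formula~\cite{Sie}, the mean number of nonzero vectors of $\Gamma$ in a Borel set is the volume of the set. By Rogers's formula~\cite{Rog}, the same holds for linearly independent pairs of vectors in a Borel subset of $\R^n\times\R^n$.

Let $B_1,B_2$ be symmetric convex bodies of volume at most $V$. A dependent pair of nonzero lattice vectors has the form $(az,bz)$, with $z\in\Gamma$ and nonzero integers $a,b$. So the mean number of such pairs in $B_1\times B_2$ is at most
\begin{equation}\label{eq:dep}
\sum_{a,b\ne0}\min\Bigl(\vol(B_1\cap B_2),\ \frac{V}{\max(|a|,|b|)^n}\Bigr)\ll\bigl(V\vol(B_1\cap B_2)\bigr)^{1/2}.
\end{equation}
In particular, the number of nonzero lattice vectors in $B_1$ has mean square $\ll V^2+V$.

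\subsection{Trials and shapes}
Put
\[
t=L^{C_0-n},\qquad P=t^{-4},\qquad w=2\log P\le8d\log L,\qquad E=e^{dL}.
\]
Fix $\lfloor d/9\rfloor$ disjoint subsets $I\subset\{1,\dots,d\}$ of size $9$. A \emph{trial} is a pair $(b,I)$, where $b=2L+jw\le dL/18$ for an integer $j\ge1$. The number $S$ of trials satisfies
\begin{equation}\label{eq:S}
S\ge\frac d{10}\cdot\frac{dL}{40w}\ge\frac{dL}{3200\log L}.
\end{equation}

A \emph{shape} for the trial $(b,I)$ is a vector $\ell\in\R^d$ with
\[
\ell_i=b\quad(i\in I),\qquad 0\le\ell_i\le2L\quad(i\notin I),\qquad\sum_i\ell_i=dL.
\]
The $d-9$ coordinates outside $I$ have a prescribed mean, which lies between $L/2$ and $9L/8$. So for each trial we can fix a set of $\rho\gg(L/w)^{d-10}$ shapes, any two of which differ by at least $w$ in some coordinate. Only these shapes are used below. Put
\[
a_\ell=\operatorname{diag}(E,e^{-\ell_1},\dots,e^{-\ell_d})\in\mathrm{SL}_n(\R),\qquad T_\tau=[-\tau/2,\tau/2]\times[1,2]^d.
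\]

For $\delta\in\R^I$, let $u(\delta)$ be the shear $x_0\mapsto x_0+\delta\cdot x_I$, where $x_I=(x_i)_{i\in I}$. Then
\[
v(\delta):=a_\ell^{-1}u(\delta)a_\ell=u(e^{-b}E^{-1}\delta)
\]
does not depend on the shape. We take $\delta$ random with density $P^{-9}\phi(\delta/P)$, where $\phi$ is a fixed smooth radial probability density supported in the unit ball. The trial \emph{fails} for a translate $y+\Gamma$ if $v(\delta)(y+\Gamma)$ misses $a_\ell^{-1}T_t$ for every shape $\ell$.

\begin{lemma}[One trial]\label{lem:trial}
For each trial there is a measurable function $p(\Gamma)$, with Haar mean $\ll t+(t\rho)^{-1}$, such that for every $y\in\R^n$ the trial fails for $y+\Gamma$ with probability at most $p(\Gamma)$.
\end{lemma}
\begin{proof}
Write $\Gamma_\ell=a_\ell\Gamma$ and $G_\ell=a_\ell(y+\Gamma)$. Let $Z_\ell(\tau)$ be the number of points of $u(\delta)G_\ell$ in $T_\tau$. We compare a thin count with a thick one:
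\[
W_\ell=t^{-1}Z_\ell(t)-tZ_\ell(1/t)=\sum_{x\in\cP_\ell}\kappa(x_0+\delta\cdot x_I).
\]
Here $\cP_\ell=G_\ell\cap T_{14P}$, and
$\kappa=t^{-1}\mathbf 1_{[-t/2,\,t/2]}-t\mathbf 1_{[-1/(2t),\,1/(2t)]}$ has integral zero. Let $B_\tau=T_\tau-T_\tau$, $B=B_{14P}$ and $H_\ell=\#(\Gamma_\ell\cap B)$. Then $\#\cP_\ell\le H_\ell$, and $H_\ell$ has mean square $\ll P^2$. In each of the next three steps we bound an expectation over $\delta$ by a quantity that does not depend on $y$.

\emph{Distinct shapes.} Let $\ell\ne\ell'$, $x\in\cP_\ell$ and $x'\in\cP_{\ell'}$. Call the pair $(x,x')$ \emph{aligned} if the angle between $x_I$ and $x_I'$ is less than $t$.

If the pair is not aligned, the joint density of $(\delta\cdot x_I,\delta\cdot x_I')$ has gradient $\ll P^{-3}t^{-2}$. The function $\kappa$ has integral zero, $L^1$-norm at most $2$ and support of length $1/t$. So the pair contributes $\ll P^{-3}t^{-3}$ to $\E_\delta W_\ell W_{\ell'}$. An aligned pair contributes $\ll t^{-1}P^{-1}=t^3$, since $|\kappa|\le t^{-1}$ and $\delta\cdot x_I$ has density $\ll P^{-1}$.

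We next count the aligned pairs. For such a pair, $|x_I'-\lambda x_I|\ll t$ with $\lambda=|x_I'|/|x_I|\in[\frac12,2]$. Divide $[\frac12,2]$ into $O(1/t)$ intervals of length at most $t$. Two aligned pairs with $\lambda$ in the same interval differ by a pair
\[
(z,z')\in(\Gamma_\ell\cap B)\times(\Gamma_{\ell'}\cap B)\quad\text{with}\quad|z_I'-\lambda z_I|\le Ct\ \text{ for some }\lambda\in[\tfrac12,2].
\]
If $A_{\ell\ell'}$ is the number of these $(z,z')$, there are $\ll A_{\ell\ell'}/t$ aligned pairs.

The mean of $A_{\ell\ell'}$ is $O(1)$. To see this, regard $z$ and $z'$ as the images of two vectors of $\Gamma$. Pairs containing a zero vector contribute $\ll1+Pt^9$. Independent pairs contribute $\ll P^2t^8=1$. Since $\vol(a_\ell^{-1}B\cap a_{\ell'}^{-1}B)\ll Pe^{-w}=P^{-1}$, dependent pairs contribute $O(1)$ by~\eqref{eq:dep}. Thus
\[
|\E_\delta W_\ell W_{\ell'}|\ll H_\ell H_{\ell'}P^{-3}t^{-3}+A_{\ell\ell'}t^2,
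\]
and the right side has Haar mean $\ll t$.

\emph{Equal shapes.} For $\tau\in\{t,1/t\}$, let $J$ be the number of nonzero points of $u(\delta)\Gamma_\ell$ in $B_\tau$. Then $Z_\ell(\tau)\le J+1$, so $Z_\ell(\tau)^2\le Z_\ell(\tau)+2J^2$. Hence
\[
\E_\delta Z_\ell(\tau)^2\ll\tau H_\ell/P+\E_\delta J^2,
\]
and the right side has Haar mean $\ll\tau+\tau^2$. So $\E_\delta W_\ell^2$ is bounded by a quantity of Haar mean $\ll1/t$.

\emph{The thick count.} Let $B'=\frac14B_{1/t}$, so that $T_{1/t}$ is a translate of $2B'$. Call $\ell$ \emph{degenerate} if $B'+u(\delta)\Gamma_\ell\ne\R^n$. If $\ell$ is not degenerate, then $B'$ contains a fundamental domain for $u(\delta)\Gamma_\ell$. Comparing volumes gives $Z_\ell(1/t)\ge\vol B'=2^{-n}/t$. If $\ell$ is degenerate, then by the transference theorem~\cite{GL} the dual of $u(\delta)\Gamma_\ell$ has a nonzero vector in a fixed multiple of the polar body of $B'$. That body has volume $\ll t$, and duality preserves Haar measure. So the probability over $\delta$ that $\ell$ is degenerate has Haar mean $\ll t$.

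\emph{Conclusion.} If the trial fails, then $Z_\ell(t)=0$ for every $\ell$. So either at least half of the shapes are degenerate, or $|\rho^{-1}\sum_\ell W_\ell|\ge2^{-n-1}$. Apply Markov's inequality to the first event and Chebyshev's inequality to the second.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
We have $t\le L^{-C_0}$ and $(t\rho)^{-1}\ll L^{11-C_0}w^{d-10}$. So for large $L$ the mean in Lemma~\ref{lem:trial} is at most $\eta/10$, where $\eta=L^{12-C_0}$.

Perform the $S$ trials in order of increasing $b$, with independent shears $v_1,\dots,v_S$. Start from a Haar-random lattice $\Gamma^0$ and put $\Gamma^s=v_s\Gamma^{s-1}$. Each $\Gamma^s$ is Haar distributed. Call trial $s$ \emph{reliable} if its function $p$ satisfies $p(\Gamma^{s-1})\le\eta$. Each trial is reliable with probability at least $0.9$. So, with probability at least $0.7$, at least $S/2$ trials are reliable and $\Gamma^0$ lies in a fixed compact set of measure at least $0.9$.

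There is a set $\mathcal Y$ of $O(E/t)=O(e^{2dL})$ points with the following property. For every $\Gamma^0$ in this compact set, each translate of $\Gamma^0$ has the form $y+f+\Gamma^0$ with $y\in\mathcal Y$, $|f_0|\le t/E$ and $|f_i|\le1$ for $i\ge1$.

Fix $y\in\mathcal Y$ and apply the shears in turn to $y+\Gamma^0$. Whether trial $s$ is reliable is known before $v_s$ is chosen, and a reliable trial fails with conditional probability at most $\eta$. So the probability that at least $S/2$ trials are reliable and all trials fail is at most
\[
\eta^{S/2}\le\exp\Bigl(-\frac{C_0-12}{6400}\,dL\Bigr)\le e^{-3dL},
\]
by~\eqref{eq:S}. We can therefore choose $\Gamma^0$ in the compact set, together with the shears, so that some trial succeeds for every $y\in\mathcal Y$.

A successful trial $(b,I)$ gives a point $x$ with $|x_0|\le t/E$ and $|x_i|\le2e^{\ell_i}$. For a later trial $(b',I')$ we have $\ell_i\le b'-w$ for all $i\in I'$. Indeed, $b'\ge b+w$ if $I'=I$, and $\ell_i\le2L$ otherwise. Summing geometric series in $b'$, we see that the later shears change $x_0$ by $\ll Pe^{-w}/E\ll t/E$ in total. Likewise, all the shears together change $f_0$ by $\ll t/E$.

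So each translate of $\Gamma^S$ contains a point with $|x_0|\ll t/E$ and $|x_i|\le3e^{\ell_i}$ for some shape $\ell$. This point has the required properties. The product of the shears is bounded, so $\Gamma^S=g\Z^n$ with $g$ in a fixed compact set.
\end{proof}

\section{Sharpness: proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

We approximate the lattice of Proposition~\ref{prop:cover} by a module with small regulator. The orders we use are of the type introduced by Cassels~\cite{Cas2}. Solan and Yifrach~\cite{SY} also approximate given lattices by sublattices of such orders.

Let $g$ be as in the proposition and put $Q=\lceil e^{2n^2L}\rceil$. Choose an integer matrix $\gamma=Qg+O(1)$, and put $A=|\det\gamma|\asymp Q^n$. The polynomial
\[
\prod_{j=1}^n(x-jA)-1
\]
is irreducible, by a classical result of Schur. For large $A$ it has $n$ real roots $\alpha_k$, with $|\alpha_k-kA|\asymp A^{1-n}$. Let $K=\Q(\alpha)$ be the field it defines, with embeddings $\sigma_k(\alpha)=\alpha_k$.

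\emph{The module.} The elements $b_i=\prod_{j<i}(\alpha-jA)$, for $1\le i\le n$, form a basis of $\Z[\alpha]$. We have $|\sigma_k(b_i)|\asymp A^{i-1}$ for $i\le k$, and $|\sigma_k(b_i)|\asymp A^{i-1-n}$ for $i>k$. So the matrix with entries $\sigma_k(b_i)/\sigma_k(b_k)$ differs from the identity by $O(1/A)$.

Let $\Lambda$ have the basis $\omega_i=\sum_jb_j\gamma_{ji}$. Then $(\sigma_k(\omega_i))$ is a diagonal matrix times a matrix $g'=g+O(1/Q)$. Hence
\[
D^{-1/2}\Bigl|N\Bigl(\sum_iz_i\omega_i\Bigr)\Bigr|=|\det g'|^{-1}\prod_k|(g'z)_k|\qquad(z\in\R^n).
\]
Each translate of $\Z^n$ contains a point $z$ with $|z|\ll e^{nL}$ and $\prod_k|(gz)_k|\ll L^{C_0-n}$. Replacing $g$ by $g'$ changes this product by $O(e^{n^2L}/Q)$. Therefore
\begin{equation}\label{eq:small}
M(\Lambda)\ll D^{1/2}L^{C_0-n}.
\end{equation}

\emph{The regulator.} The elements $\alpha-jA$ are units, since their product is $1$. The defining polynomial is congruent to $x^n-1$ modulo $A$. So $\epsilon_j=(\alpha-jA)^n$ satisfies $\epsilon_j\equiv1\pmod{A\Z[\alpha]}$. As $A\Z[\alpha]\subset\Lambda\subset\Z[\alpha]$, both $\epsilon_j$ and its inverse map $\Lambda$ into itself. Thus $\epsilon_j\in\cO^\times$. Moreover,
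\[
\log|\sigma_k(\epsilon_j)|=n(1-n\delta_{jk})\log A+O(1),
\]
and the matrix $(1-n\delta_{jk})_{j,k<n}$ is nonsingular. So $\epsilon_1,\dots,\epsilon_{n-1}$ are independent, and
\[
R\ll(\log A)^{n-1}\ll L^{n-1}.
\]

For $0\le a<1-C_0/n$, this and~\eqref{eq:small} give $M(\Lambda)R^aD^{-1/2}\ll L^{C_0-n+an}$, which tends to $0$ as $L\to\infty$. The case $a<0$ follows because $R\gg1$.\qed

\section{Concluding remarks}\label{sec:concl}

\emph{What is proved.} With Theorem~\ref{thm:zero} as the analytic input, the Euclidean minimum of every number field is at least $h^{1-\varepsilon}$, up to a power of the logarithm of the discriminant. Davenport's inequality holds for all norm forms up to a power of the regulator, and in large degree a power is necessary.

\emph{What is not proved.} We have not found the best exponent in the second inequality of~\eqref{eq:dav}, and we have made no effort to reduce $C_0$. The modules of Section~\ref{sec:sharp} are not shown to be rings of integers. Their regulators are at most a power of $\log|\Delta|$, so they do not test the first inequality of~\eqref{eq:dav} when the regulator is large.

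\emph{A possible converse.} In unit rank one the Euclidean minimum is large even when $h=1$. In higher rank, the counts of Section~\ref{sec:lower} suggest that $M(K)=hD_K^{o(1)}$ for totally real fields of fixed degree $n\ge3$. Theorem~\ref{thm:class} is the lower half of this statement. The upper half remains open, and appears to require a form of Berend's theorem with polynomial rates.

\end{document}
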